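\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\La}{\Lambda}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\bf Path-dependent infinite-dimensional SDE with non-regular drift: sharp conditions for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract: We study a system of stochastic differential equations indexed by $\Zd$ whose drift is measurable, local, path-dependent and of at most linear growth. A weak solution exists for every initial law carried by configurations of subexponential growth. It is unique, among solutions of subexponential growth, if the initial coordinates have bounded moments of order $2(d-1)$, or if $\sum_n(1+\max_{|i|\le n}|X_i(0)|)^{-2}=\infty$. Both conditions are optimal. In particular, under the hypotheses of the existence theorem of Dereudre and R\oe lly, uniqueness always holds in dimensions one and two, and it can fail in every higher dimension, even for a smooth Markov drift. The proof of uniqueness compares a filtering problem with first-passage percolation.
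\end{quote}

\section{Introduction}

We consider the infinite-dimensional stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_i(t)=\bb_t(\theta_iX)\,dt+dB_i(t),\qquad i\in\Zd,\ t\in[0,1],
\end{equation}
where the $B_i$ are independent Brownian motions and $\theta_i$ is the space shift. The drift $\bb$ depends on the past of finitely many coordinates and grows at most linearly. No continuity is assumed.

Dereudre and R\oe lly \cite{DR} proved that \eqref{sde} has a shift-invariant weak solution when the initial law is shift invariant, with finite specific entropy and finite second moment. Their method does not decide whether this solution is unique. Our aim is to remove these three assumptions from the existence theorem, and to find out under which growth and moment conditions the initial law determines the solution. Under the hypotheses of \cite{DR} the answer depends on the dimension: uniqueness holds for $d\le2$ and can fail for $d\ge3$.

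As an example, take $\bb_t(\omega)=\omega_J(t)-\omega_0(t)$, where $J$ is the neighbour of the origin whose path has the largest maximum on $[0,t]$, ties being broken in a fixed order. This drift is unbounded, discontinuous and has a long memory. By Theorem \ref{main} the equation is well posed for i.i.d.\ initial values with a finite moment of some positive order, for any stationary initial law with a moment of positive order at least $2(d-1)$, and for any deterministic initial configuration with $|x_i|=O(|i|^{1/2})$.

Let us review what is known. For regular Markov drifts, solutions in weighted $\ell^2$-spaces go back to \cite{SS,LR}. For a non-regular interaction which is a small bounded perturbation of a free dynamics, uniqueness was obtained by cluster expansion in \cite{RR}. Lacker, Ramanan and Wu \cite{LRW} construct solutions on locally finite graphs, without shift invariance, for initial laws which are second-order Markov random fields with bounded second moments. Uniqueness is a hypothesis in their work, and they check it for Lipschitz coefficients. The closest statement to ours is due to Hu, Ramanan and Salkeld \cite{HRS}. They state existence and uniqueness for measurable drifts on locally finite graphs, and for a class of Gaussian noises, under a uniform exponential integrability condition. This covers bounded drifts. For linear growth they verify the condition when $\sup_iE\exp(\eps X_i(0)^2)<\infty$, which forces $|X_i(0)|=O(\sqrt{\log|i|})$. We do not use their result. We know of no earlier uniqueness theorem for non-regular drifts of linear growth under polynomial moments, and of no earlier counterexample in the class of \cite{DR}.

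The thresholds have a simple explanation. A coordinate whose drift has size $K$ needs a time of order $K^{-2}$ to show one bit of information to its neighbours through the noise. Uniqueness should therefore fail when a bit can travel from infinity to the origin in finite time. We make this precise in two steps:

\noindent{\it i}) we choose between two solutions with a hidden fair sign, and derive differential inequalities for the information on this sign held by each finite set of coordinates;

\noindent{\it ii}) we bound this information by the probability that a first-passage percolation, with passage times of order $K_i^{-2}$, leaves a large box, and we show that the percolation does not explode.

Hierarchies of this kind, for the relative entropy, were introduced in the study of propagation of chaos by Lacker \cite{La}, and their link with first-passage percolation was found by Lacker, Yeung and Zhou \cite{LYZ}. A related recursion bounds the speed of a bit along a line of noisy channels \cite{RS,LS}. We work with a bounded quadratic quantity instead of the entropy, which allows us to truncate the drift at a level depending on the site. Our existence proof is a variant of the local compactness argument of \cite{LRW}. One counterexample uses the relay code of Ling and Scarlett \cite{LS}. The other uses a stationary forest with short branches; such forests were used for a different counterexample by Bramson, Zeitouni and Zerner \cite{BZZ}.

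Section 2 gives the framework and the results. The main theorem is proved in Section 3 and its optimality in Section 4. In Section 5 we relax the locality assumption for bounded drifts.

\section{Framework and main results}

\subsection{State spaces}

Let $\Omega=\mathcal C([0,1],\R)^{\Zd}$, with canonical process $X$ and canonical filtration $(\F_t)$. We put $(\theta_i\omega)_j=\omega_{i+j}$ and $\omega_i^*(t)=\sup_{s\le t}|\omega_i(s)|$. On $\Zd$ we use the supremum norm $|\cdot|$ and the boxes $\La_n=\{i:|i|\le n\}$. For a finite set $A\subset\Zd$ let
$$
\F^A_t=\sigma(X_i(s):i\in A,\ s\le t),\qquad \G_A=\sigma(X(0))\vee\F^A_1 .
$$
The law of $X_A=(X_i)_{i\in A}$ under $P$ is $P_A$, and $\|P-Q\|=\sup_F|P(F)-Q(F)|$. Under $\W^\mu$, the configuration $X(0)$ has law $\mu$ and the processes $X_i-X_i(0)$ are independent Brownian motions, independent of $X(0)$.

Given a probability measure $m$ on $\R$, the {\it specific entropy} of a shift-invariant law is the limit of $|\La_n|^{-1}$ times the relative entropy of its $\La_n$-marginal. The reference measure is $m^{\otimes\Zd}$ on $\R^{\Zd}$, and $\W^{m^{\otimes\Zd}}$ on $\Omega$.

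\subsection{Drifts and tempered solutions}

Fix $\alpha\in(0,1]$ and an integer $r\ge1$. Write $\Delta=\La_r$, $\Delta_i=i+\Delta$ and $\La^+=\La+\Delta$. Our assumption on the drift is:
\begin{itemize}
\item[$(H_\alpha)$] $\bb$ is progressively measurable, $\bb_t(\omega)$ depends only on $\omega_\Delta$, and
$$|\bb_t(\omega)|\le C\Big(1+\max_{j\in\Delta}\omega_j^*(t)\Big)^\alpha .$$
\end{itemize}
The assumption of \cite{DR} is $(H_1)$. Define on $\Omega$
$$
b_i(t)=\bb_t(\theta_iX),\qquad B_i(t)=X_i(t)-X_i(0)-\int_0^tb_i(s)\,ds .
$$
A {\it solution} of \eqref{sde} is a probability measure $P$ on $\Omega$ under which the $B_i$ are independent $(\F_t)$-Brownian motions. Equivalently, $E_P\,\Xi=0$ for all functions
\begin{equation}\label{test}
\Xi=g\cdot\Big(e^{\sqrt{-1}\sum_{i\in A}u_i(B_i(t)-B_i(s))}-e^{-(t-s)\sum_{i\in A}u_i^2/2}\Big),
\end{equation}
where $A$ is finite, $u\in\R^A$, $s<t$, and $g$ is bounded, $\F_s$-measurable and depends on finitely many coordinates. Countably many such functions suffice. Hence, if $P$ is a solution, so is $P(\cdot\,|X(0)=x)$ for almost every $x$.

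A configuration $x\in\R^{\Zd}$ is {\it tempered} if $\log^+|x_i|=o(|i|)$ as $|i|\to\infty$. A law on $\R^{\Zd}$ is tempered if it is carried by such configurations, and a law on $\Omega$ is tempered if $X^*(1)$ is almost surely tempered. By the Borel--Cantelli lemma, a uniform bound on a moment of positive order implies temperedness. In particular the solution constructed in \cite{DR} is tempered.

\begin{Remark}
Uniqueness requires some restriction on the growth of solutions, as for the heat equation. Take $\bb_t(\omega)=\omega_{e_1}(t)$, and a smooth function $f\not\equiv0$ whose derivatives of all orders vanish at $0$. Add $f^{(i_1)}$ to each coordinate $X_i$ of a solution, negative orders meaning primitives from $0$. The result is another solution with the same initial law.
\end{Remark}

\subsection{Results}

\begin{Theorem}\label{main}
Assume $(H_\alpha)$ and let $\mu$ be a tempered law on $\R^{\Zd}$.

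\noindent{\rm 1.} The SDE \eqref{sde} has a tempered solution with initial law $\mu$. It can be chosen shift invariant if $\mu$ is shift invariant.

\noindent{\rm 2.} The tempered solution is unique under any one of the following conditions:
\begin{itemize}
\item[\rm(a)] $\sum_{n}\big(1+\max_{|i|\le n}|x_i|\big)^{-2\alpha}=\infty$ for $\mu$-almost every $x$;
\item[\rm(b)] $\sup_i\int|x_i|^p\,d\mu<\infty$ for some $p>0$ with $p\ge2\alpha(d-1)$;
\item[\rm(c)] $\mu$ is a product measure and $\sup_i\int|x_i|^p\,d\mu<\infty$ for some $p>0$.
\end{itemize}

\noindent{\rm 3.} In these cases the finite-volume dynamics of Section \ref{s:finite} converge to the solution, in total variation on every finite set of sites. If $\mu$ is shift invariant and ergodic, so is the solution.
\end{Theorem}

Condition (a) is the best possible growth condition, and the exponent in (b) cannot be lowered.

\begin{Theorem}\label{sharp}
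Let $\alpha\in(0,1]$.

\noindent{\rm 1.} Let $d\ge1$, and let $\varphi\ge1$ be nondecreasing with $\sum_n\varphi(n)^{-2\alpha}<\infty$. There are a drift satisfying $(H_\alpha)$ and a configuration $x$ with $|x_i|\le\varphi(|i|)$ such that \eqref{sde} has two different tempered solutions starting from $x$.

\noindent{\rm 2.} Let $d\ge2$ and $0<p<2\alpha(d-1)$. There are a $\mathcal C^\infty$ function $b$ on $\R^{\La_1}$ with $|b(x)|\le(1+|x_0|)^\alpha$, and a shift-invariant ergodic law $\mu$ with $\int|x_0|^pd\mu<\infty$, such that \eqref{sde} with $\bb_t(\omega)=b(\omega_{\La_1}(t))$ has two different shift-invariant tempered solutions with initial law $\mu$. If $p\ge2$, then $\mu$ has finite specific entropy with respect to $m=\mathcal N(0,1)$.
\end{Theorem}

\begin{Corollary}\label{cor}
Assume $(H_1)$, and let $\mu$ be shift invariant with finite specific entropy and finite second moment. Every shift-invariant tempered solution $P$ with initial law $\mu$ has finite specific entropy and satisfies $E_PX_0^*(1)^2<\infty$. If $d\le2$, there is exactly one such solution. If $d\ge3$ and $m=\mathcal N(0,1)$, there can be several.
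\end{Corollary}

In \cite[Section 4]{DR}, such solutions are identified with Gibbs measures on the path space. In that language, the last assertion is a phase transition which is invisible at time $0$.

\section{Proof of the main Theorem \ref{main}}

We first bound the solutions and construct one as a limit of finite-volume dynamics (Sections \ref{s:finite} and \ref{s:limit}). We then compare two solutions (Section \ref{s:compare}), deduce a general criterion for uniqueness (Section \ref{s:perc}), and check it in the three cases (Section \ref{s:check}). The letter $c$ denotes constants which may change from line to line.

\subsection{Finite-volume dynamics. An a priori bound}\label{s:finite}

For a tempered $x$, the {\it envelope}
$$
a_i(x)=1+\sup_je^{-|i-j|}|x_j|,\qquad i\in\Zd,
$$
is finite and tempered. On $\Omega$ we write $a_i=a_i(X(0))$.

\begin{Lemma}\label{apriori}
Suppose that, under a tempered law, $X_i(t)=X_i(0)+\int_0^t\beta_i(s)\,ds+\tilde B_i(t)$ for all $i$, where the $\tilde B_i$ are Brownian motions and $|\beta_i(t)|\le C(1+\max_{j\in\Delta_i}X_j^*(t))^\alpha$. Put $G_i=\sup_je^{-|i-j|}\tilde B_j^*(1)$. There is $c_0=c_0(C,r,d)$ such that
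\begin{equation}\label{bound}
X_i^*(1)\le c_0(a_i+G_i),\qquad \sup_t|\beta_i(t)|\le c_0(a_i^\alpha+G_i)\qquad\text{a.s.},
\end{equation}
and the probability of $\{G_i>u\}$ is at most $c_0e^{-u^2/2}$ for all $u\ge0$.
\end{Lemma}

\begin{proof}
Let $y_i(t)=1+X_i^*(t)$ and $g_i=1+|X_i(0)|+\tilde B_i^*(1)$. Since $\alpha\le1$, we have $y_i(t)\le g_i+C\int_0^t\max_{j\in\Delta_i}y_j(s)\,ds$. By iteration,
$$
y_i(1)\le\sum_{k<n}\frac{C^k}{k!}\max_{|j-i|\le kr}g_j+\frac{C^n}{n!}\max_{|j-i|\le nr}y_j(1).
$$
The last term tends to $0$ by temperedness, and $\max_{|j-i|\le kr}g_j\le e^{kr}(a_i+G_i)$. This gives $y_i(1)\le c(a_i+G_i)$. The bound on $\beta_i$ follows, because $a_j+G_j\le e^r(a_i+G_i)$ for $j\in\Delta_i$ and $(a_i+G_i)^\alpha\le2a_i^\alpha+G_i$. Finally, $\{G_i>u\}$ has probability at most $\sum_j2\exp(-u^2e^{2|j|}/2)$, which is at most $ce^{-u^2/2}$ for $u\ge1$.
\end{proof}

Fix a tempered $\mu$ and a {\it boundary drift} $\bb'$ satisfying $(H_\alpha)$. One may take $\bb'=0$; other choices will be needed in Section 4. For a finite set $\La$ put
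$$
\beta^\La_i(t)=\bb_t(\theta_iX)\ \text{ on }\La,\qquad \beta_i^\La(t)=\bb'_t(\theta_iX)\ \text{ on }\La^+\setminus\La,\qquad\beta_i^\La=0\ \text{ elsewhere},
$$
and define the finite-volume dynamics
$$
P^\La=\exp\Big(\sum_i\int_0^1\beta_i^\La\,dX_i-\frac12\sum_i\int_0^1(\beta_i^\La)^2dt\Big)\,\W^\mu .
$$
Only finitely many coordinates enter the density. Bene\v s' criterion for drifts of linear growth \cite[Corollary 3.5.16]{KS} shows that its conditional expectation given $X(0)$ is $1$. So $P^\La$ has initial law $\mu$, and under $P^\La$ the processes $B_i^\La=X_i-X_i(0)-\int_0^\cdot\beta^\La_i\,ds$ are independent $(\F_t)$-Brownian motions. Moreover $P^\La$ is tempered, so Lemma \ref{apriori} applies with a constant independent of $\La$.

\subsection{Limit points are solutions}\label{s:limit}

Call $(Q_n)$ an {\it approximating sequence} if each $Q_n$ is a finite convex combination of measures $P^\La$ and if, for each finite $A$, the total weight of the volumes $\La\not\supset A$ tends to $0$. Two examples are $P^{\La_n}$ and
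$$
\bar P_n=\frac1{|\La_n|}\sum_{j\in\La_n}P^{j+\La_n}.
$$

\begin{Proposition}\label{exist}
Every approximating sequence has a subsequence which converges, on each event of $\bigcup_A\G_A$, to a tempered solution with initial law $\mu$. If $\mu$ is shift invariant, every such limit of $(\bar P_n)$ is shift invariant.
\end{Proposition}

\begin{proof}
Fix a finite set $A$ and $L>0$, and let $V(t)=\sum_{i\in A}\int_0^t(\beta_i^\La)^2ds$. We claim that
\begin{equation}\label{ui}
P^\La(F)\le P^\La(V(1)\ge L)+e^{L/2}\,\W^\mu(F)^{1/2},\qquad F\in\G_A .
\end{equation}
Let $\tau=1\wedge\inf\{t:V(t)\ge L\}$. Girsanov's theorem gives a measure $\tilde P\sim P^\La$ with initial law $\mu$ under which $\tilde B_i=B_i^\La+\int_0^{\cdot\wedge\tau}\beta_i^\La ds$, $i\in A$, are independent $(\F_t)$-Brownian motions, and $E_{\tilde P}(dP^\La/d\tilde P)^2\le e^L$. On $\{V(1)<L\}$ we have $X_A=X_A(0)+\tilde B_A$. The Cauchy--Schwarz inequality now gives \eqref{ui}.

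By Lemma \ref{apriori}, the first term in \eqref{ui} tends to $0$ as $L\to\infty$, uniformly in $\La$. Hence the densities of the $Q_n$ with respect to $\W^\mu$ on $\G_A$ are uniformly integrable. By the Dunford--Pettis theorem and a diagonal argument, a subsequence converges on every event of every $\G_A$. The limits are consistent, so they define a probability measure $P$ on $\Omega$, with initial law $\mu$.

A function $\Xi$ as in \eqref{test} is bounded and depends on finitely many coordinates. Its $P^\La$-expectation vanishes when $\La\supset A$. Thus $E_P\,\Xi=0$, and $P$ is a solution. The inequality $P^\La(X_i^*(1)>c_0(a_i+u))\le c_0e^{-u^2/2}$ also passes to the limit. Taking $u=1+|i|$ and using the Borel--Cantelli lemma, we see that $P$ is tempered.

If $\mu$ is shift invariant, then $P^\La\circ\theta_j^{-1}=P^{\La-j}$. Therefore $\|\bar P_n\circ\theta_j^{-1}-\bar P_n\|\to0$ for every $j$.
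\end{proof}

This proves part 1 of Theorem \ref{main}.

\subsection{Comparison of two solutions}\label{s:compare}

We use the following theorem of Fujisaki, Kallianpur and Kunita \cite[Lemma 2.2 and Theorem 3.1]{FKK}. Let $B$ be a finite-dimensional Brownian motion in some filtration, let $h$ be progressively measurable with $E\int_0^1|h|^2dt<\infty$, and let $Z=B+\int_0^\cdot h\,ds$. Let $(\mathcal Z_t)$ be the completed filtration of $Z$ and $\hat h(t)=E[h(t)|\mathcal Z_t]$. Then $I=Z-\int_0^\cdot\hat h\,ds$ is a $(\mathcal Z_t)$-Brownian motion, and every square-integrable $(\mathcal Z_t)$-martingale is a constant plus a stochastic integral with respect to $I$.

Next we define the percolation. A {\it chain} is a sequence of distinct sites in which consecutive sites are at distance at most $r$. Given numbers $K_i>0$, and independent standard exponential variables $\xi_i$ on an auxiliary space with probability $\PP$, put $\tau_i=\xi_i/(2K_i^2)$. For a finite nonempty set $A$, let $Y^A(t)$ be the set of endpoints $i_n$ of the chains $(i_0,\dots,i_n)$ with
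$$
i_0\in A,\qquad\tau_{i_0}+\dots+\tau_{i_{n-1}}\le t .
$$
In words, a site $i$ which has been reached waits for the time $\tau_i$ and then adds $\Delta_i$ to the set. By lack of memory, $Y^A$ is a Markov jump process until it leaves any given finite set. It jumps from $A$ to $A\cup\Delta_i$ at rate $2K_i^2$, for each $i$ in $\partial A=\{i\in A:\Delta_i\not\subset A\}$.

\begin{Proposition}\label{compare}
Let $\La$ be finite and $x\in\R^{\Zd}$. Let $P^+$ and $P^-$ be laws on $\Omega$ under which $X(0)=x$, the $B_i$, $i\in\La$, are independent $(\F_t)$-Brownian motions, and $\sup_tE^\pm b_i(t)^2<\infty$ for $i\in\La$. Then, for every nonempty $A\subset\La$,
$$
\|P^+_A-P^-_A\|^2\le\PP\big(Y^A(1)\not\subset\La\big)+\mathcal E,\qquad
\mathcal E=4\sum_{i\in\La}\sup_t\,(E^++E^-)\big(|b_i(t)|-K_i\big)_+^2 .
$$
\end{Proposition}

\begin{proof}
Let $\sigma$ be a fair sign and, given $\sigma=\pm1$, let $X$ have law $P^\pm$. We write $E$ for the joint expectation. The $B_i$, $i\in\La$, are independent Brownian motions in the filtration $(\F_t)$ enlarged by $\sigma$ at time $0$. For every finite $A$ put
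$$
\pi_A(t)=E[\sigma|\F_t^A],\qquad D_A(t)=E\,\pi_A(t)^2\in[0,1].
$$
Then $\pi_A(0)=0$, and $\|P_A^+-P_A^-\|^2=(E|\pi_A(1)|)^2\le D_A(1)$.

{\it Step 1: a hierarchy of inequalities.} Let $A\subset\La$. We apply the theorem quoted above to $Z=X_A-x_A$ and $h=(b_i)_{i\in A}$. It gives $\pi_A=\sum_{i\in A}\int_0^\cdot\gamma_i\,dI_i$, where $dI_i=dB_i+(b_i-\hat b_i)dt$. Let $f$ be bounded and $(\F_t^A)$-progressively measurable. Since $E[\sigma\int_0^1f\,dB_i]=0$,
$$
E\int_0^1f\gamma_i\,dt=E\Big[\sigma\int_0^1f\,dI_i\Big]=E\int_0^1f\sigma(b_i-\hat b_i)\,dt=E\int_0^1f(\sigma-\pi_A)b_i\,dt .
$$
Hence, for almost every $t$,
\begin{equation}\label{filter}
D_A'(t)=\sum_{i\in A}E\gamma_i(t)^2,\qquad\gamma_i(t)=E\big[(\sigma-\pi_A(t))\,b_i(t)\,\big|\,\F^A_t\big],
\end{equation}
and $D_A$ is absolutely continuous. As $b_i(t)$ is $\F_t^{A\cup\Delta_i}$-measurable, we may replace $\sigma$ by $\pi_{A\cup\Delta_i}(t)$ in \eqref{filter}. In particular $\gamma_i=0$ for $i\notin\partial A$. We have $|b_i|\le K_i+(|b_i|-K_i)_+$ and $|\pi_{A\cup\Delta_i}-\pi_A|\le2$, so
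$$
E\gamma_i^2\le2K_i^2\,E(\pi_{A\cup\Delta_i}-\pi_A)^2+8\,E(|b_i|-K_i)_+^2 .
$$
By orthogonality, $E(\pi_{A\cup\Delta_i}-\pi_A)^2=D_{A\cup\Delta_i}-D_A$. Therefore
\begin{equation}\label{hier}
D_A'\le\sum_{i\in\partial A}2K_i^2\,(D_{A\cup\Delta_i}-D_A)+\mathcal E .
\end{equation}

{\it Step 2: solving the hierarchy.} Let $v_A(t)=\PP(Y^A(t)\not\subset\La)$. We show that $D_A(t)\le v_A(t)+\mathcal Et$ for all finite nonempty $A$. This is trivial if $A\not\subset\La$. Let $A\subset\La$, and assume the claim for all strictly larger sets. Let $J$ be the first jump time of $Y^A$ and $\lambda=\sum_{i\in\partial A}2K_i^2$ its rate. Integrating \eqref{hier}, we get
\begin{align}
D_A(t)&\le\int_0^te^{-\lambda s}\Big(\sum_{i\in\partial A}2K_i^2D_{A\cup\Delta_i}(t-s)+\mathcal E\Big)ds\nonumber\\
&=\EE\big[D_{Y^A(J)}(t-J);\,J\le t\big]+\mathcal E\,\EE[J\wedge t].\label{renew}
\end{align}
By the induction hypothesis and the Markov property, this is at most $v_A(t)+\mathcal Et$. Downward induction on $A\subset\La$ completes the proof.
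\end{proof}

\subsection{A criterion for uniqueness}\label{s:perc}

For a tempered $x$, let $M_n(x)$ be the smallest number $M$ such that every chain of $n$ sites contained in $\La_{3rn}$ has at least $n/2$ sites with $a_i(x)^\alpha\le M$. Since $M_n$ is a median, it is insensitive to a few very large values of $x$.

\begin{Proposition}\label{crit}
Let $x$ be tempered and suppose that
\begin{equation}\label{U}
\sum_{k\ge0}\frac{2^k}{M_{2^k}(x)^2}=\infty .
\end{equation}
Then \eqref{sde} has exactly one tempered solution $P$ starting from $x$. For any boundary drift and any finite $A$, we have $\|P^\La_A-P_A\|\to0$ as $\La\uparrow\Zd$.
\end{Proposition}

\begin{proof}
Fix $L\ge1$ and choose $K_i=c_0\big(a_i(x)^\alpha+L+\log(1+|i|)\big)$.

We first show that $Y^A(1)$ is almost surely finite. There are at most $|\La_{3rn}|\,|\Delta|^n$ chains of $n$ sites in $\La_{3rn}$. A given one has at least $n/4$ sites with $\xi_i<\delta$ with probability at most $2^n\delta^{n/4}$. Fix $\delta$ with $2|\Delta|\delta^{1/4}\le1/2$. By the Borel--Cantelli lemma, almost surely for all large $n$, each of these chains has at least $n/4$ sites at which both $\xi_i\ge\delta$ and $a_i(x)^\alpha\le M_n$. At such sites $2K_i^2\le c(M_n^2+n)$, where $c$ may depend on $L$. So each of these chains satisfies
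\begin{equation}\label{time}
\sum_{i\in\text{chain}}\tau_i\ge\frac{\delta}{4c}\,\frac{n}{M_n^2+n}\ge\frac{\delta}{8c}\min\Big(1,\frac n{M_n^2}\Big).
\end{equation}
Now let $(i_0,i_1,\dots)$ be a chain starting in $A$. If $n=2^k$ is large enough, depending only on $A$, its segment $(i_n,\dots,i_{2n-1})$ lies in $\La_{3rn}$. By \eqref{U}, the lower bounds \eqref{time} for these disjoint segments have an infinite sum. Hence the chains which appear in the definition of $Y^A(1)$ have bounded length, and $Y^A(1)$ is finite. Consequently $\PP(Y^A(1)\not\subset\La)\to0$ as $\La\uparrow\Zd$.

Let $P$ be a tempered solution starting from $x$, and apply Proposition \ref{compare} to $P$ and $P^\La$. Under both laws, Lemma \ref{apriori} gives $(|b_i|-K_i)_+\le c_0(G_i-L-\log(1+|i|))_+$ for $i\in\La$, and $E(G_i-u)_+^2\le2c_0e^{-u^2/2}$. Thus
$$
\mathcal E\le c\sum_{i\in\Zd}e^{-(L+\log(1+|i|))^2/2}\le c'e^{-L^2/2},
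$$
with $c'$ independent of $\La$ and $L$. Letting $\La\uparrow\Zd$ and then $L\to\infty$, we obtain $\|P_A^\La-P_A\|\to0$. This determines $P$.
\end{proof}

\subsection{Verification of the criterion}\label{s:check}

We show that each of (a), (b), (c) implies \eqref{U} for $\mu$-almost every $x$. Uniqueness and convergence in Theorem \ref{main} then follow by conditioning on $X(0)$ and dominated convergence.

\medskip\noindent{\it Case} (a). Let $\varphi(n)=1+\max_{|i|\le n}|x_i|$. If $|i|\le3rn$ and $|j|>6rn$, then $|i-j|\ge|j|/2$. So on $\La_{3rn}$ we have
$$
a_i(x)\le\varphi(6rn)+\sup_je^{-|j|/2}|x_j|\le c(x)\,\varphi(6rn).
$$
Thus $M_n^2\le c(x)\varphi(6rn)^{2\alpha}$, and \eqref{U} follows by Cauchy condensation.

\medskip\noindent{\it Case} (b). Since $(a_i-1)^p\le\sum_je^{-p|i-j|}|x_j|^p$, we have $\sup_i\int a_i^p\,d\mu<\infty$. If $M_n^2>Ln$, then more than $n/2$ sites of $\La_{3rn}$ satisfy $a_i^{2\alpha}>Ln$. By Markov's inequality and $p/(2\alpha)\ge d-1$,
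$$
\mu(M_n^2>Ln)\le\frac cn\,n^d(Ln)^{-p/(2\alpha)}\le cL^{-p/(2\alpha)} .
$$
So with probability at least $1-cL^{-p/(2\alpha)}$ we have $M_{2^k}^2\le L2^k$ for infinitely many $k$, and then \eqref{U} holds. Let $L\to\infty$.

\medskip\noindent{\it Case} (c). Call $j$ {\it marked} if $|x_j|>\sqrt n$; this has probability at most $cn^{-p/2}$. Put $\ell=\lceil(2d/p)\log n\rceil$ and $s=\lfloor n^\eta\rfloor$, where $\eta=\min(1/2,\,p/(4d))$, and fix an integer $q>4d/p$. Consider the two events:
\begin{itemize}
\item there are $i\in\La_{3rn}$ and $j$ with $|i-j|>\ell$ and $|x_j|>e^{|i-j|}$;
\item some cube $i+\La_{2rs}$ with $i\in\La_{3rn}$ contains at least $q$ marked sites.
\end{itemize}
Their probabilities are at most $cn^d\sum_{|j|>\ell}e^{-p|j|}$ and $cn^{d-qp/4}$, and both tend to $0$. Suppose that neither occurs and that $n$ is large, so that $\ell\le rs$. Every $i\in\La_{3rn}$ with $a_i>1+\sqrt n$ lies within distance $\ell$ of a marked site. Hence any $s$ consecutive sites of a chain in $\La_{3rn}$ include at most $q(2\ell+1)^d$ such sites. A chain of $n$ sites includes at most $\lceil n/s\rceil q(2\ell+1)^d\le n/2$ of them. Therefore $\mu(M_n\le2\sqrt n)\to1$, and we conclude as in case (b).

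\subsection{Ergodicity and specific entropy}

Let $\mu$ be shift invariant and ergodic, and suppose that the tempered solution $P$ is unique. It is then shift invariant. Let $F$ be a shift-invariant event with $P(F)>0$, and let $\Xi$ be as in \eqref{test}. If $A+j$ and $A+j'$ are disjoint, conditioning on $\F_s$ shows that $\Xi\circ\theta_j$ and $\Xi\circ\theta_{j'}$ are orthogonal in $L^2(P)$. Hence
$$
E_P[\mathbf 1_F\,\Xi]=E_P\Big[\mathbf 1_F\,\frac1{|\La_n|}\sum_{j\in\La_n}\Xi\circ\theta_j\Big]\longrightarrow0 .
$$
So $P(\cdot\,|F)$ is a tempered solution. Its initial law is shift invariant and absolutely continuous with respect to $\mu$, hence equal to $\mu$. By uniqueness $P(F)=1$. This completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\int a_0^2\,d\mu<\infty$, so Lemma \ref{apriori} shows that $E_PX_0^*(1)^2$ and $E_P\int_0^1b_0^2\,dt$ are finite. The law of a Brownian motion plus an adapted drift $h$ has relative entropy at most $\frac12E\int_0^1|h|^2dt$ with respect to Wiener measure \cite[Proposition 1]{Le}. Apply this to $X_{\La_n}$ conditionally on $X_{\La_n}(0)$. By the chain rule, the specific entropy of $P$ exceeds that of $\mu$ by at most $\frac12E_P\int_0^1b_0^2\,dt$. For $d\le2$, condition (b) holds with $p=2$. For $d\ge3$, use part 2 of Theorem \ref{sharp} with $p=2$.
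\end{proof}

\section{On the optimality of the conditions}

We now prove Theorem \ref{sharp}. In both constructions $r=1$, and a sign imposed on the boundary of an arbitrarily large box reaches a fixed site before time $1$.

\subsection{The growth condition}

Replacing $\varphi(n)$ by $\min(\varphi(n),(1+n)^{1/\alpha})$, we may assume that $\varphi$ grows at most polynomially.

\medskip\noindent{\it The relay code.} The following protocol and its analysis are adapted from \cite{LS}. Consider a line of sites and a number $K>0$, and divide time into slots of length $\delta=10/K^2$. A site {\it emits} $s\in\{-1,1\}$ in a slot if its drift equals $Ks$ during that slot. The next site {\it reads} the sign of the emitter's increment over the slot, with the convention that $0$ has sign $1$. The reading is correct unless the Brownian increment has modulus at least $K\delta$, an event of probability $q_0\le e^{-5}<1/96$.

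We define protocols $\Pi_l$ with $4^l$ consecutive senders followed by one receiver. The first sender holds an input sign, and the receiver produces an output after $T_l$ slots. The protocol $\Pi_0$ is a single emission and reading, so $T_0=1$. To define $\Pi_{l+1}$, split the senders into four consecutive groups $g=0,1,2,3$, the receiver of each of the first three being the first sender of the next. For $j=0,1,2$, run $\Pi_l$ on group $g$, starting after $j3^l+gT_l$ slots. The input of this run $(j,g)$ is the input of $\Pi_{l+1}$ if $g=0$, and the output of run $(j,g-1)$ otherwise. The output of $\Pi_{l+1}$ is the majority of the outputs of the three runs $(j,3)$. The following properties hold by induction.
\begin{itemize}
\item Each sender of $\Pi_l$ emits during exactly $3^l$ consecutive slots. Hence the three runs on a group never use the same site in the same slot.
\item The first sender emits the input. The emissions of any other sender, and the output of the receiver, are functions of its earlier readings of the preceding site.
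\item $T_{l+1}=4T_l+2\cdot3^l$, so that $T_l=3\cdot4^l-2\cdot3^l$.
\item The output equals the input outside an event which depends only on the Brownian increments of the senders during their emissions. Its probability $q_l$ satisfies $q_{l+1}\le3(4q_l)^2$, because an error requires a failure for two values of $j$, and these failures are independent.
\end{itemize}
In particular $48q_l\le2^{-2^l}$, and $\sum_lq_l\le1/4$.

\medskip\noindent{\it The drift.} Identify $n\ge0$ with the site $ne_1$. Let $n_l=(4^l-1)/3$, so that the block $I_l=\{n_l+1,\dots,n_{l+1}\}$ has $4^l$ sites. Put
$$
K_l=(\varphi(n_l)/2)^\alpha,\qquad\delta_l=10/K_l^2,\qquad t_l=\sum_{j\ge l}3\cdot4^j\delta_j .
$$
The series converges by Cauchy condensation. Fix $l_0$ with $t_{l_0}\le1$. For each $l\ge l_0$, run $\Pi_l$ with $K=K_l$ on $I_l$, in the direction of decreasing $n$, starting at time $t_{l+1}$. The receiver is $n_l$, and the run ends before $t_l$. The input is the output of block $l+1$, which the first sender $n_{l+1}$ has computed by time $t_{l+1}$. A site has drift $0$ when it does not emit. In this way the drift of each $n\in I_l$ is a progressively measurable function $f_n$ of the path of site $n+1$, with $|f_n|\le K_l$.

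Choose distinct numbers $x_n\in[\varphi(n)/2,\varphi(n)]$ for $n>n_{l_0}$, and put $x_i=0$ at all other sites of $\Zd$. Define
$$
\bb_t(\omega)=\sum_{n>n_{l_0}}\mathbf 1_{\{\omega_0(0)=x_n\}}\,f_n(t,\omega_{e_1}).
$$
This drift satisfies $(H_\alpha)$, since $K_l\le x_n^\alpha$ for $n\in I_l$. Define $\bb^\pm$ in the same way, with the input of every block replaced by $\pm1$.

Take $\mu=\delta_x$, the boundary drift $\bb^\pm$, and the volume $\La=\La_{n_{l+1}-1}$ with $l\ge l_0$. The site $n_{l+1}$ lies in $\La^+\setminus\La$, so it emits $\pm1$. Under $P^\La$, the output of block $l_0$ therefore equals $\pm1$ with probability at least $3/4$. This output is a fixed function of the path of site $n_{l_0}+1$. Letting $l\to\infty$, Proposition \ref{exist} gives two tempered solutions $P^\pm$ which satisfy the same bounds. They are different, and part 1 is proved. \qed

\subsection{The moment condition}

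\noindent{\it A stationary forest.} Let $\zeta=(\zeta_1,\dots,\zeta_d)$ have independent coordinates, distributed according to Haar measure on the $2$-adic integers. Let $\mathcal L_k$ be the set of sites $i$ such that at least $d-1$ coordinates of $i+\zeta$ are divisible by $2^k$. These sets decrease, $\mathcal L_0=\Zd$, and a given site belongs to $\mathcal L_k$ with probability at most $d\,2^{-k(d-1)}$. As $d\ge2$, almost surely every site has a finite {\it level} $k(i)=\max\{k:i\in\mathcal L_k\}$.

Any $i\in\mathcal L_k$ is joined to $\mathcal L_{k+1}$ by a nearest-neighbour path in $\mathcal L_k$ of length at most $d2^k$. Indeed, one first makes the remaining coordinate divisible by $2^k$, and then moves by $2^k$ in at most $d-1$ directions. Let $v(i)\in\{\pm e_1,\dots,\pm e_d\}$ be the first step of a shortest path in $\mathcal L_{k(i)}$ from $i$ to $\mathcal L_{k(i)+1}$, ties being broken by a fixed order on the directions. The {\it ray} defined by $i_0=0$ and $i_{j+1}=i_j+v(i_j)$ has nondecreasing levels. Within a level, the length of the shortest path decreases at each step. So the ray is self-avoiding and contains at most $d2^k$ sites of level $k$.

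\medskip\noindent{\it The initial law.} Choose $\eta>0$ with $p(\frac12+2\eta)<\alpha(d-1)$, and put
$$
s_k=2^{k+k_0},\qquad K_k=s_k^{1/2+2\eta},\qquad\eps_k=s_k^{-1/2-\eta}.
$$
Then $K_k\eps_k=s_k^\eta$ and $\eps_k/K_k=s_k^{-1-3\eta}$. We can therefore fix $k_0$ so large that $\eps_0\le1/8$, that $K_{k+1}^{1/\alpha}-K_k^{1/\alpha}\ge2d+1$ for all $k$, and that
\begin{equation}\label{small}
\sum_{k\ge0}d2^k\,\frac{5\eps_k}{K_k}\le1,\qquad\sum_{k\ge0}d2^k\cdot2\Big(1+\frac{8K_k}{\eps_k}\Big)e^{-K_k\eps_k/256}\le\frac14 .
\end{equation}
To each level $k$ and direction $v$ attach an integer $w(k,v)\in[K_k^{1/\alpha},K_k^{1/\alpha}+2d]$, all these integers being distinct. Let $\mu$ be the law of
$$
x_i=w(k(i),v(i))+\eps_{k(i)}U_i,\qquad i\in\Zd,
$$
where the $U_i$ are independent, uniform on $[-1,1]$, and independent of $\zeta$. The forest can be read from $x$. The law $\mu$ is shift invariant and ergodic, being a factor of the product of an ergodic group rotation and a Bernoulli shift. Moreover
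$$
\int|x_0|^pd\mu\le c\sum_k2^{-k(d-1)}\,2^{kp(1/2+2\eta)/\alpha}<\infty .
$$
Given $\zeta$, the coordinates are independent, and the relative entropy of the law of $x_i$ with respect to $\mathcal N(0,1)$ is at most $\log(1/\eps_{k(i)})+1+(w(k(i),v(i))+1)^2$. If $p\ge2$ this bound has a finite mean, so $\mu$ has finite specific entropy by convexity.

\medskip\noindent{\it The drift.} Let $\psi$ be smooth and odd, with $|\psi|\le1$ and $\psi=1$ on $[1,\infty)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac14,\frac14]$, and supported in $(-\frac12,\frac12)$. Define
\begin{align*}
S(y)&=\sum_{k,v}\chi(y-w(k,v))\;\psi\Big(\frac{2(y-w(k,v))}{\eps_k}\Big),\\
b(x)&=-\sum_{k,v}K_k\,\chi(x_0-w(k,v))\;\psi\Big(\frac{8\,(x_0-w(k,v)-\eps_kS(x_v))}{\eps_k}\Big).
\end{align*}
In each sum the terms have disjoint supports and form a locally finite family. So $S$ and $b$ are smooth, $|S|\le1$, and $|b(x)|\le(1+|x_0|)^\alpha$. Let $b^\pm$ be defined like $b$, with $S(x_v)$ replaced by $\pm1$. We take $b^+$ as boundary drift, and claim that
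\begin{equation}\label{claim}
P^\La\big(S(X_0(1))=1\big)\ge3/4\qquad\text{for every finite }\La\ni0 .
\end{equation}

Consider a site $i$ of level $k$, and write $K=K_k$, $\eps=\eps_k$. Call $i$ {\it quiet} if
$$
|B^\La_i(t)-B^\La_i(u)|\le\eps/8+K(t-u)/2\qquad\text{for all }0\le u\le t\le1 .
$$
Cover $[0,1]$ by at most $1+8K/\eps$ consecutive intervals of length $\eps/(8K)$. The site is quiet if, on each of them, $B_i^\La$ stays within $\eps/32$ of its value at the left endpoint. On a given interval this fails with probability at most $2e^{-K\eps/256}$. Since the $B_i^\La$ are independent of $X(0)$, \eqref{small} shows that the whole ray is quiet with probability at least $3/4$.

Let $i\in\La^+$ be quiet and put $z=X_i-w(k(i),v(i))$. As long as $|z|\le1/4$, the drift of $z$ is $-K\psi(8(z-\eps S_t)/\eps)$, where $S_t=S(X_{i+v(i)}(t))$ if $i\in\La$, and $S_t=1$ otherwise. If, during $[u,t]$, this drift equals $-K$ whenever $z>h$, then
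\begin{equation}\label{barrier}
z(t)\le\max\big(h,\ z(u)-K(t-u)/2\big)+\eps/8 .
\end{equation}
To see this when $z(t)>h$, apply the definition of quietness from the last time in $[u,t]$ at which $z\le h$, or from $u$ if there is no such time. A symmetric lower bound holds as well.

We apply these bounds first with the barriers $\pm9\eps/8$, up to the exit time of $z$ from $[-\frac14,\frac14]$. As $|z(0)|\le\eps$, they give $|z|\le5\eps/4<1/4$ on all of $[0,1]$. Next suppose that $S_t=1$ on $[u,1]$. Then the drift equals $K$ whenever $z<7\eps/8$, and the lower bound gives
$$
z(t)\ge\min\big(7\eps/8,\ -5\eps/4+K(t-u)/2\big)-\eps/8=3\eps/4\qquad\text{for }u+5\eps/K\le t\le1 .
$$
At these times $S(X_i(t))=1$. Thus a quiet site passes on the value $1$ with a delay of at most $5\eps/K$.

Let $i_N$ be the first site of the ray outside $\La$. It belongs to $\La^+$, so $S_t\equiv1$ there. If the ray is quiet, the value $1$ passes successively through $i_N,\dots,i_0=0$. The total delay is at most $1$ by \eqref{small}. This proves \eqref{claim}.

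All the volumes which make up $\bar P_n$ contain the origin. So Proposition \ref{exist} gives a shift-invariant tempered solution $P^+$ with initial law $\mu$ and $P^+(S(X_0(1))=1)\ge3/4$. The same argument with the boundary drift $b^-$ gives a solution $P^-$ with $P^-(S(X_0(1))=-1)\ge3/4$. Hence $P^+\ne P^-$, and Theorem \ref{sharp} is proved. \qed

\section{On the locality assumption}

For bounded drifts the method needs no condition on the initial law, and it allows interactions of infinite range. The next result covers, for instance, $\bb_t(\omega)=\sum_jJ_jf_t(\omega_0,\omega_j)$ with $J\in\ell^1(\Zd)$ and $f$ bounded and progressively measurable.

\begin{Theorem}
Let $\bb=\sum_{k\ge1}\bb^k$, where $\bb^k$ is progressively measurable and depends only on the coordinates in a finite nonempty set $\Delta^k$. Assume that $\sum_k|\Delta^k|\,\|\bb^k\|_\infty<\infty$. Then \eqref{sde} has exactly one solution for every initial law.
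\end{Theorem}

\begin{proof}
Put $\kappa_k=\|\bb^k\|_\infty$ and $\kappa=\sum_k\kappa_k$; we may assume $\kappa>0$. For existence, define $P^\La$ with the drift $b_i$ on $\La$ and $0$ elsewhere, and repeat the proof of Proposition \ref{exist}. Now $V(1)\le\kappa^2|A|$, so Lemma \ref{apriori} is not needed. Each $\Xi$ is a uniform limit of bounded functions of finitely many coordinates, so its expectation still passes to the limit.

For uniqueness, take two solutions starting from the same $x$, and define $D_A$ as before. Formula \eqref{filter} holds for all finite $A$. Expand $b_i$ in it, and replace $\sigma$ by $\pi_{A\cup(i+\Delta^k)}$ in the $k$-th term. The Cauchy--Schwarz inequality gives
$$
D_A'\le\sum_{i\in A}\sum_k\kappa\kappa_k\,\big(D_{A\cup(i+\Delta^k)}-D_A\big).
$$
Consider the Markov chain which jumps from $A$ to $A\cup(i+\Delta^k)$ at rate $\kappa\kappa_k$ for all $i\in A$ and all $k$, trivial jumps included. Let $J_n$ be its $n$-th jump time. Iterating \eqref{renew} with $\mathcal E=0$, we get $D_A(1)\le\PP(J_n\le1)$. After $n$ jumps the total rate is at most $\kappa^2(|A|+|\Delta^{k_1}|+\dots+|\Delta^{k_n}|)$, where the $k_j$ are independent with law $(\kappa_k/\kappa)_k$. By the law of large numbers this is almost surely $O(n)$. The inverse rates thus have an infinite sum, and $J_n\to\infty$. Hence $D_A(1)=0$ for every $A$, and the two solutions coincide.
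\end{proof}

\begin{thebibliography}{99}

\bibitem{BZZ} M. Bramson, O. Zeitouni and M. P. W. Zerner, Shortest spanning trees and a counterexample for random walks in random environments, {\it Ann. Probab.} 34 (2006), 821--856.

\bibitem{DR} D. Dereudre and S. R\oe lly, Path-dependent infinite-dimensional SDE with non-regular drift: an existence result, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 641--657; arXiv:1410.6930.

\bibitem{FKK} M. Fujisaki, G. Kallianpur and H. Kunita, Stochastic differential equations for the non linear filtering problem, {\it Osaka J. Math.} 9 (1972), 19--40.

\bibitem{HRS} K. Hu, K. Ramanan and W. Salkeld, The fundamental martingale with applications to Markov random fields, arXiv:2405.08795.

\bibitem{KS} I. Karatzas and S. E. Shreve, {\it Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{La} D. Lacker, Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions, {\it Probab. Math. Phys.} 4 (2023), 377--432.

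\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu, Locally interacting diffusions as Markov random fields on path space, {\it Stochastic Process. Appl.} 140 (2021), 81--114; arXiv:1911.01300.

\bibitem{LYZ} D. Lacker, L. C. Yeung and F. Zhou, Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation, arXiv:2409.08882.

\bibitem{LR} G. Leha and G. Ritter, On solutions to stochastic differential equations with discontinuous drift in Hilbert space, {\it Math. Ann.} 270 (1985), 109--123.

\bibitem{Le} J. Lehec, Representation formula for the entropy and functional inequalities, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 885--899.

\bibitem{LS} Y. H. Ling and J. Scarlett, Simple coding techniques for many-hop relaying, {\it IEEE Trans. Inform. Theory} 68 (2022); arXiv:2112.07120.

\bibitem{RS} S. Rajagopalan and L. Schulman, A coding theorem for distributed computation, {\it Proc. 26th ACM Symposium on Theory of Computing} (1994), 790--799.

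\bibitem{RR} S. R\oe lly and W. M. Ruszel, Propagation of Gibbsianness for infinite-dimensional diffusions with space-time interaction, {\it Markov Process. Related Fields} 20 (2014), 653--674.

\bibitem{SS} T. Shiga and A. Shimizu, Infinite dimensional stochastic differential equations and their applications, {\it J. Math. Kyoto Univ.} 20 (1980), 395--416.

\end{thebibliography}

\end{document}
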